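\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CAT}{CAT}

\title{A short proof of the rectifiability of\\
self-contracted curves in $\CAT(0)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ohta proved that bounded self-contracted curves have finite length
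in $\CAT(0)$-spaces subject to three uniform local conditions.
We give a short proof of this theorem,
in which averages of distance functions take the place of the mean width.
The only facts on $\CAT(0)$-spaces that it needs
are the triangle inequality for angles and the cosine inequality,
and one of the three conditions is not used.
One more elementary lemma yields a length estimate sharper than the original one.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sc:intro}

Consider a map $\xi:[0,\ell) \lra X$ into a metric space $(X,d)$,
where $\ell \in (0,\infty]$ and no continuity is required.
Following \cite{DLS}, we call $\xi$ a \emph{self-contracted curve} when
\begin{equation}\label{eq:SC}
d\big( \xi(t'),\xi(t'') \big) \le d\big( \xi(t),\xi(t'') \big)
 \qquad \text{whenever}\ t \le t' \le t''.
\end{equation}
Its \emph{length} $\sL(\xi)$ is the supremum of
$\sum_{i=0}^{N-1} d(\xi(t_i),\xi(t_{i+1}))$ over all $t_0<\cdots<t_N$ in $[0,\ell)$.
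Gradient curves of quasi-convex functions are the main source of such curves,
and the basic question is whether a bounded one is \emph{rectifiable},
that is, whether $\sL(\xi)<\infty$.
The answer is positive in Euclidean spaces \cite{MP,D3L,LMV},
in Riemannian manifolds \cite{D3R} and in normed spaces of finite dimension \cite{ST}.

Ohta \cite[Theorem~5.4]{Oh} obtained a positive answer in complete $\CAT(0)$-spaces
satisfying three conditions, named \emph{total boundedness}, \emph{area ratio}
and \emph{volume ratio}.
If $m$, $a$ and $b$ are the respective constants and $\Xi$ is the image of $\xi$,
then his proof gives
\begin{equation}\label{eq:Oh}
\sL(\xi) \le \frac{12m}{ab} \diam(\Xi)
\end{equation}
(see \cite[(5.7)]{Oh}).
That proof carries the Euclidean mean width argument of \cite{MP,D3L} over to tangent cones.
A central direction for the remaining part of the curve is produced
from a barycenter and the variance inequality.
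The width of that part, projected to nearby directions at nearby points,
is shown to decrease by means of the sub-embedding property of quadruples.
The decrease is finally integrated over points and over directions.
A second approach is due to Zolotov \cite{Zo} and was developed in \cite{LOZ,DT}.
It extracts large subsets with small rough angles from a long curve,
by an iterative combinatorial construction followed by Ramsey's theorem.
It reaches many spaces that we do not consider,
but it is not short, and its constants involve Ramsey numbers.

The purpose of this note is to prove Ohta's theorem directly (Theorem~\ref{th:rect}).
Seen from one of its points, the remaining part of the curve has acute angles only,
and lies within angle $\pi/3$ of $m$ directions.
We put a point roughly opposite to each of these directions.
The average of the distances from these $m$ points is then larger,
by a definite amount, at every later point of the curve.
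For a fixed $m$-tuple of points these gains telescope,
and integration over all $m$-tuples finishes the proof.
There are no tangent cones, barycenters, projections or measures on directions in this argument,
and the area ratio condition disappears.
The resulting bound contains the factor $b^{-m}$.
For readers interested in the constant, we show in \S\ref{ssc:const}
that the $m$ points can be merged into one.
This gives $\sL(\xi) \le 6m b^{-1} \diam(\Xi)$, which implies \eqref{eq:Oh} since $a \le 1$.

Several ingredients are borrowed, although we prove them again.
The acuteness of the angles goes back to \cite{MP},
and the use of a maximal $\pi/3$-separated set of directions to \cite[Lemma~3.2]{D3L}.
The sets of opposite points, and the idea of integrating over them, are from \cite{Oh}.
What we add is the replacement of widths by distance functions,
and of the central direction by an integration over $m$-tuples.

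\section{Self-contracted curves in $\CAT(0)$-spaces}\label{sc:CAT}

\subsection{$\CAT(0)$-spaces}\label{ssc:CAT}

From now on $(X,d)$ is a $\CAT(0)$-space, not necessarily complete;
our reference is \cite{BH}.
We write $\gamma_{xy}:[0,1] \lra X$ for the geodesic from $x$ to $y$ and,
for $x,y \neq z$, we write $\angle[xzy] \in [0,\pi]$ for the Alexandrov angle
between $\gamma_{zx}$ and $\gamma_{zy}$.
Angles satisfy the triangle inequality (\cite[I.1.14]{BH})
and do not exceed their Euclidean comparison angles (\cite[II.1.7]{BH}).
Thus, for $x,y,w \neq z$,
\begin{align}
\angle[xzy] &\le \angle[xzw] +\angle[wzy], \label{eq:tri}\\
d^2(x,y) &\ge d^2(z,x) +d^2(z,y) -2d(z,x) d(z,y) \cos\angle[xzy]. \label{eq:cos}
\end{align}
The right-hand side of \eqref{eq:cos} is at least
$(d(z,x)-d(z,y)\cos\angle[xzy])^2$, and hence
\begin{equation}\label{eq:lin}
d(x,y) \ge d(x,z) -d(z,y) \cos\angle[xzy].
\end{equation}

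\subsection{Angle estimates}\label{ssc:angle}

Let $\xi$ be a self-contracted curve in $X$.
By a \emph{polygon} of $\xi$ we mean a sequence $p_i=\xi(t_i)$, $t_0<\cdots<t_N$,
whose \emph{steps} $s_i:=d(p_i,p_{i+1})$ are all positive.
Deleting repeated consecutive points does not change the sum of the steps,
so $\sL(\xi)$ is the supremum of $\sum_{i=0}^{N-1} s_i$ over all polygons.
The self-contractedness enters only through the next well-known lemma.

\begin{lemma}[Angle estimate]\label{lm:angle}
For every polygon of $\xi$ and $i<j \le k$, we have
\[ d(p_i,p_j) \ge \frac{s_i}{2}>0, \qquad \angle[p_j p_i p_k]<\frac{\pi}{2}. \]
\end{lemma}

\begin{proof}
By \eqref{eq:SC}, $s_i \le d(p_i,p_j)+d(p_{i+1},p_j) \le 2d(p_i,p_j)$.
Next, \eqref{eq:cos} and \eqref{eq:SC} give
\[ 2d(p_i,p_j) d(p_i,p_k) \cos\angle[p_j p_i p_k]
 \ge d^2(p_i,p_j) +d^2(p_i,p_k) -d^2(p_j,p_k) \ge d^2(p_i,p_j), \]
and the last term is positive.
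\end{proof}

\section{Rectifiability in $\CAT(0)$-spaces}\label{sc:rect}

\subsection{Conditions for rectifiability}\label{ssc:cond}

Let $\xi:[0,\ell) \lra X$ be a self-contracted curve with bounded image $\Xi$.
Fix $\sigma>0$ and a set $\Omega \subset X$ containing the open $\sigma$-neighborhood of $\Xi$.

\begin{condition}[Total boundedness]\label{cd:m}
There is $m \in \N$ with the following property.
If $z \in \Xi$, and if $Y \subset X \setminus \{z\}$ satisfies
$\pi/3 \le \angle[yzy']<\pi/2$ for all distinct $y,y' \in Y$,
then $Y$ has at most $m$ elements.
\end{condition}

With this $m$ we put $\ve:=(6m)^{-1}$ and $\delta:=2\arcsin(\ve/2)<\pi/2$.
For $z \in \Xi$ and $y \neq z$, the set of points \emph{opposite} to $y$ at $z$ is
\[ A(z,y):=\big\{ x \in X \,\big|\, 0<d(z,x)<\sigma,\ \angle[xzy] \ge \pi-\delta \big\}
 \subset \Omega. \]

\begin{condition}[Volume ratio]\label{cd:V}
There are $b>0$ and a measure $\bV$ on $X$ with $0<\bV(\Omega)<\infty$ such that
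$\bV(A(z,y)) \ge b\bV(\Omega)$ for all $z \in \Xi$ and $y \neq z$.
(The sets appearing here are understood to be measurable.)
\end{condition}

\begin{remark}[Comparison with \cite{Oh}]\label{rm:Oh}
In \cite[Theorem~5.4]{Oh}, $X$ is complete, $\Omega$ is bounded,
and both conditions are imposed, with the same $\ve$ and $\delta$,
at every $z \in \Omega$ and for all directions at $z$.
The first one is imposed there without the restriction $\angle[yzy']<\pi/2$.
It is assumed in addition that each space of directions carries a measure
giving at least the fraction $a$ of the total mass to every $\delta$-ball;
this is the area ratio condition, and it forces $a \le 1$.
The hypotheses of that theorem therefore imply ours, with the same $m$ and $b$.
\end{remark}

\subsection{Rectifiability}\label{ssc:rect}

\begin{lemma}[Increase of the distance]\label{lm:inc}
Let $z \in \Xi$ and $y,w \neq z$ satisfy $\theta:=\angle[yzw] \le \pi/2$.
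Then every $x \in A(z,y)$ satisfies
\[ d(x,w) \ge d(x,z) +(\cos\theta -\ve) d(z,w). \]
\end{lemma}

\begin{proof}
By \eqref{eq:tri} we have $\angle[xzw] \ge \pi-\delta-\theta \ge 0$.
Hence
\[ -\cos\angle[xzw] \ge \cos(\theta+\delta)
 =\cos\theta -2\sin\bigg( \theta+\frac{\delta}{2} \bigg) \sin\frac{\delta}{2}
 \ge \cos\theta -\ve, \]
and the claim follows from \eqref{eq:lin}.
\end{proof}

\begin{theorem}[Rectifiability in $\CAT(0)$-spaces]\label{th:rect}
Let $\xi$ be a self-contracted curve with bounded image $\Xi$ in a $\CAT(0)$-space.
If Conditions~{\rm \ref{cd:m}} and {\rm \ref{cd:V}} hold, then
\[ \sL(\xi) \le \frac{6m}{b^m} \diam(\Xi) <\infty. \]
\end{theorem}

\begin{proof}
Fix a polygon $p_0,\ldots,p_N$ of $\xi$.
For each $i<N$, take a maximal subset of $\{p_{i+1},\ldots,p_N\}$
whose pairwise angles at $p_i$ are at least $\pi/3$.
By Lemma~\ref{lm:angle} and Condition~\ref{cd:m} it has at most $m$ elements,
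so we can list it as $y_{i1},\ldots,y_{im}$, with repetitions if necessary.
For $j>i$, all the angles $\angle[y_{ik} p_i p_j]$ are acute,
and by maximality one of them is less than $\pi/3$.
Therefore
\begin{equation}\label{eq:net}
\frac{1}{m} \sum_{k=1}^m \cos\angle[y_{ik} p_i p_j] >\frac{1}{2m}=3\ve
 \qquad \text{for all}\ j>i.
\end{equation}
Put $A_i:=A(p_i,y_{i1}) \times \cdots \times A(p_i,y_{im}) \subset \Omega^m$,
and associate with each $x=(x_1,\ldots,x_m) \in \Omega^m$ the $1$-Lipschitz function
\[ f_x(w):=\frac{1}{m} \sum_{k=1}^m d(x_k,w). \]
We average Lemma~\ref{lm:inc} over $k$, and use \eqref{eq:net} and Lemma~\ref{lm:angle}, to get
\begin{equation}\label{eq:gain}
f_x(p_j)-f_x(p_i) \ge 2\ve d(p_i,p_j) \ge \ve s_i
 \qquad \text{for all}\ x \in A_i,\ j>i.
\end{equation}

We claim that every $x \in \Omega^m$ satisfies
\begin{equation}\label{eq:tele}
\ve \sum_{i=0}^{N-1} s_i \mathbf{1}_{A_i}(x) \le \diam(\Xi).
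\end{equation}
Indeed, let $i_1<\cdots<i_h$ be the indices $i$ with $x \in A_i$
(if there are none, the claim is trivial), and put $i_{h+1}:=N$.
Adding up \eqref{eq:gain} for $(i,j)=(i_1,i_2),\ldots,(i_h,i_{h+1})$
bounds the left-hand side of \eqref{eq:tele} by $f_x(p_N)-f_x(p_{i_1}) \le \diam(\Xi)$.

Now integrate \eqref{eq:tele} with respect to the $m$-fold product of
the probability measure $\bV(\Omega)^{-1}\bV|_{\Omega}$.
Each $A_i$ has measure at least $b^m$ by Condition~\ref{cd:V},
so that $\ve b^m \sum_{i=0}^{N-1} s_i \le \diam(\Xi)$.
Since the polygon was arbitrary, the theorem follows.
\end{proof}

In view of Remark~\ref{rm:Oh}, this proves \cite[Theorem~5.4]{Oh}.

\subsection{Improving the constant}\label{ssc:const}

The exponent in $b^m$ is just the number of directions in \eqref{eq:net}.
To reduce it to $1$ we use two more textbook facts.
First, $d(\cdot,w)$ is convex along geodesics for every $w \in X$ (\cite[II.2.2]{BH}).
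Second, if $y,w \neq z$ and $u$ is the point of $\gamma_{zy}$ at distance $r$ from $z$,
then the first variation formula (\cite[II.3.6]{BH}) reads
\begin{equation}\label{eq:1vf}
d(u,w)=d(z,w) -r\cos\angle[yzw] +o(r) \qquad \text{as}\ r \downarrow 0.
\end{equation}
The next lemma is an elementary substitute for \cite[Lemma~5.2]{Oh}.
The point $q$ in its proof is an inductive mean in the sense of \cite{St}.

\begin{lemma}[Merging directions]\label{lm:merge}
Let $z \in X$, $y_1,\ldots,y_m \in X \setminus \{z\}$ and $c>0$,
and let $W \subset X \setminus \{z\}$ be a nonempty finite set such that
$m^{-1} \sum_{k=1}^m \cos\angle[y_k z w]>c$ for all $w \in W$.
Then there is $q \neq z$ such that $\cos\angle[qzw]>c$ for all $w \in W$.
\end{lemma}

\begin{proof}
Let $u_k$ be the point of $\gamma_{zy_k}$ at distance $r$ from $z$.
As $W$ is finite, \eqref{eq:1vf} allows us to fix $r>0$ so small that
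$m^{-1} \sum_{k=1}^m d(u_k,w)<d(z,w)-cr$ for all $w \in W$.
Define $v_1:=u_1$, $v_k:=\gamma_{v_{k-1} u_k}(1/k)$ for $2 \le k \le m$, and $q:=v_m$.
Convexity and induction give $d(q,w) \le m^{-1} \sum_{k=1}^m d(u_k,w)$ for every $w \in X$.
In particular $d(q,z) \le r$, and $d(q,w)<d(z,w)-cr$ for $w \in W$.
The latter shows that $q \neq z$, and \eqref{eq:lin} yields, for $w \in W$,
\[ d(z,q) \cos\angle[qzw] \ge d(w,z)-d(w,q) >cr \ge c\,d(z,q). \qedhere \]
\end{proof}

\begin{theorem}[Length estimate]\label{th:sharp}
Under the hypotheses of Theorem~{\rm \ref{th:rect}}, we have
\[ \sL(\xi) \le \frac{6m}{b} \diam(\Xi). \]
\end{theorem}

\begin{proof}
Fix a polygon.
By \eqref{eq:net} and Lemma~\ref{lm:merge}, for each $i<N$ there is $q_i \neq p_i$
with $\cos\angle[q_i p_i p_j]>3\ve$ for all $j>i$.
This time put $A_i:=A(p_i,q_i)$, and $f_x:=d(x,\cdot)$ for $x \in \Omega$.
Lemmas~\ref{lm:inc} and \ref{lm:angle} again give \eqref{eq:gain},
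and hence \eqref{eq:tele} holds for all $x \in \Omega$.
Integrating it over $\Omega$, we obtain $\ve b \sum_{i=0}^{N-1} s_i \le \diam(\Xi)$.
\end{proof}

This bound is that of \eqref{eq:Oh} multiplied by $a/2 \le 1/2$.

\section{Examples}\label{sc:expl}

Wherever the hypotheses of \cite[Theorem~5.4]{Oh} have been verified,
Theorem~\ref{th:sharp} applies as well.
We record three cases in which Conditions~\ref{cd:m} and \ref{cd:V} take a few lines to check.
In each of them $\xi$ is a self-contracted curve with bounded image $\Xi$,
and $\Omega$ is the open $\sigma$-neighborhood of $\Xi$.
We say that $X$ is \emph{geodesically complete}
if every nonconstant geodesic extends to a geodesic line.

\subsection{Hadamard manifolds}\label{ssc:Hada}

Let $X$ be a Hadamard manifold of dimension $n \ge 2$ with volume measure $\bV$.
Given unit tangent vectors at $z$ with pairwise angles at least $\pi/3$,
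the open balls of radius $1/2$ around them are disjoint and lie in the ball of radius $3/2$.
Thus we can take $m=3^n$.
The set $A(z,y)$ is the image under $\exp_z$ of a Euclidean sector of radius $\sigma$,
whose volume is $\beta_n \sigma^n$ with $\beta_n>0$ depending only on $n$.
By \eqref{eq:cos} the diffeomorphism $\exp_z$ does not decrease distances,
so $\bV(A(z,y)) \ge \beta_n \sigma^n$.
Theorem~\ref{th:sharp} now gives
\[ \sL(\xi) \le \frac{2 \cdot 3^{n+1} \bV(\Omega)}{\beta_n \sigma^n} \diam(\Xi), \]
which recovers \cite[Theorem~3.3]{Oh}.

\subsection{Trees}\label{ssc:tree}

Let $X$ be a geodesically complete tree, take $\sigma=1$,
and assume that $\Omega$ has finite $1$-dimensional Hausdorff measure $\cH^1(\Omega)$.
Every angle is $0$ or $\pi$, so Condition~\ref{cd:m} holds with $m=1$.
Each $A(z,y)$ contains an open segment of length $1$,
so Condition~\ref{cd:V} holds with $\bV=\cH^1$ and $b=\cH^1(\Omega)^{-1}$.
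Hence
\[ \sL(\xi) \le 6\cH^1(\Omega) \diam(\Xi). \]
The corresponding estimate in \cite[Proposition~6.1]{Oh}
has the maximal degree of the tree as an extra factor.

\subsection{Geodesically complete spaces}\label{ssc:gc}

The measure $\bV$ may also be a counting measure.
The finiteness of the length in the following proposition is due to Zolotov \cite{Zo}.
It covers, for instance, books with finitely many (at least two) sheets.

\begin{proposition}[Rectifiability in geodesically complete spaces]\label{pr:gc}
Let $X$ be a proper, geodesically complete $\CAT(0)$-space,
and let $K$ be the compact set $\{x \in X \,|\, d(x,\Xi) \le 1\}$.
Let $m$ be the largest cardinality of a subset of $K$ with pairwise distances at least $1$,
and let $F \subset K$ be a finite set such that
every point of $K$ is within distance $(12m)^{-1}$ of $F$.
Then
\[ \sL(\xi) \le 6m \cdot \#F \cdot \diam(\Xi). \]
\end{proposition}

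\begin{proof}
Let $z \in \Xi$.
Geodesics issuing from $z$ with pairwise angles at least $\pi/3$, extended if necessary,
meet the unit sphere around $z$ in points of $K$ with pairwise distances at least $1$,
by \eqref{eq:cos}.
This gives Condition~\ref{cd:m}.

Take $\sigma=2$.
Given $y \neq z$, extend $\gamma_{yz}$ beyond $z$ to a point $x' \in K$ with $d(z,x')=1$,
and choose $x \in F$ with $d(x,x') \le (12m)^{-1}=\ve/2$.
Then $\rho:=d(z,x)$ lies in $(1/4,2)$, and by \eqref{eq:cos} the angle $\alpha:=\angle[xzx']$ satisfies
\[ \frac{\ve^2}{4} \ge 1+\rho^2-2\rho\cos\alpha
 =(1-\rho)^2+4\rho\sin^2\frac{\alpha}{2} \ge \sin^2\frac{\alpha}{2}. \]
So $\alpha \le \delta$.
Since $\angle[x'zy]=\pi$, it follows from \eqref{eq:tri} that $x \in A(z,y)$.
Thus Condition~\ref{cd:V} holds for the counting measure of $F$ with $b=(\#F)^{-1}$,
and Theorem~\ref{th:sharp} applies.
\end{proof}

\section{Further problems}\label{sc:prob}

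We end with two questions.

\begin{enumerate}[(A)]
\item
In the proof of Theorem~\ref{th:rect}, the curvature bound is used only through \eqref{eq:cos}.
Under a positive upper curvature bound, \eqref{eq:lin} can fail even in small balls.
Does a perturbed form of the argument give an equally short and explicit estimate
in $\CAT(1)$-spaces, as a complement to the results of \cite{Zo}?

\item
The aperture $\delta$ of the opposite sets is of order $1/m$, which makes $b$ small.
If Condition~\ref{cd:V} is assumed only for a small universal aperture,
can $\sL(\xi)/\diam(\Xi)$ be bounded by a polynomial in $m$ and $b^{-1}$?
\end{enumerate}

\renewcommand{\refname}{{\large References}}
\end{document}
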